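\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[A short proof for exceptional pretzel knots]
{A short proof that exceptional pretzel knots fail the Fox--Milnor condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saurabh recently proved that for $a\equiv1\pmod4$, $a\ge5$, the pretzel
knot $P(a,-a-2,-(a+1)^2/2)$ and all its extensions by opposite odd pairs
fail the Fox--Milnor condition.  This was the last step in the
slice--ribbon conjecture for three-strand pretzel knots.  We give a short
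proof of that theorem.  A monic Fox--Milnor factor $f$ must satisfy
$f(1)=1$, by the inequality of arithmetic and geometric means.  Modulo a
prime divisor of $(a+1)/2$, the roots of $f$ are roots of unity, and
comparing them with their squares shows that an odd power of $f(1)$
equals $-1$.
\end{abstract}

\maketitle

\section{Introduction}

The pretzel link $P(p_1,\ldots,p_n)$ is formed by joining $n$ twisted
bands in a cycle, the $j$th band having $p_j$ half-twists.  All pretzel
links below are knots.

A knot is \emph{smoothly slice}, respectively \emph{topologically slice},
when it is the boundary of a smooth, respectively locally flat, disk in
the four-ball.  Ribbon knots are smoothly slice, and the slice--ribbon
conjecture predicts the converse.  A knot that is slice in either sense
has a metabolic Seifert form; that is, it is \emph{algebraically slice}.
The Alexander polynomial of an algebraically slice knot $K$ has a
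\emph{Fox--Milnor factorization}
\[
\Delta_K(t)\doteq f(t)f(t^{-1}),\qquad f\in\Z[t,t^{-1}],
\]
where $\doteq$ denotes equality up to a unit $\pm t^n$
\cite{FoxMilnor,Levine}.

For three-strand pretzel knots, the work of Greene and Jabuka \cite{GJ}
and of Lecuona \cite{Lecuona} settled the slice--ribbon conjecture
except, up to mirroring, for the knots
\[
P_a=P\!\left(a,-a-2,-\frac{(a+1)^2}{2}\right),\qquad a\ge3\text{ odd}.
\]
Miller \cite{Miller} classified the topologically slice ones outside the
same family.  Lecuona excluded many $P_a$ by reducing the Alexander
polynomial modulo a prime divisor of $(a+1)/2$.  Miller, and then Kim,
Lee, and Song \cite{KLS}, extended this method until only
$a\equiv1,97\pmod{120}$ remained.  For some of these values, such as
$a=1081$, every such reduction does have a Fox--Milnor factorization
\cite[Section~5]{KLS}.

Saurabh \cite{Saurabh} resolved the remaining cases within a larger
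family.  Given $r\ge0$ and positive odd integers $q_1,\ldots,q_r$, write
$\mathcal P(a;q_1,\ldots,q_r)$ for the set of pretzel knots whose
parameters are, in some order,
\[
a,\ -a-2,\ -\frac{(a+1)^2}{2},\ q_1,\ -q_1,\ \ldots,\ q_r,\ -q_r.
\]
The purpose of this note is to give a simpler proof of the following
result.

\begin{theorem}[{Saurabh \cite[Theorem~1.1]{Saurabh}}]\label{thm:main}
Suppose that $a\ge3$ and $a\equiv1\pmod4$, and let
$K\in\mathcal P(a;q_1,\ldots,q_r)$.  Then $\Delta_K(t)$ has no
Fox--Milnor factorization.  Hence $K$ is neither algebraically nor
topologically slice.
\end{theorem}

The knots $P_a$ with $a\equiv3\pmod4$ were treated in
\cite[Theorem~4.2]{KLS}.  That argument takes one paragraph in our
setting, so we include it and obtain a complete proof of the next
statement as well.

\begin{corollary}[{\cite[Corollary~1.2]{Saurabh}}]\label{cor:all}
The conclusions of Theorem~\ref{thm:main} hold for every odd $a\ge3$.
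\end{corollary}

With the earlier classifications, this decides sliceness for three
strands.

\begin{corollary}[{\cite[Corollary~1.4]{Saurabh}}]\label{cor:three}
Among three-strand pretzel knots, the smoothly slice knots are exactly
the ribbon knots, and the topologically slice knots are exactly the
ribbon knots together with the knots of trivial Alexander polynomial.
\end{corollary}

The proof in \cite{Saurabh} applies a Cayley transform and a
parametrization of a conic to construct an auxiliary polynomial,
transfers the factorization to it, and finds values of the new factor by
computing contents.  We avoid these steps and work with the Fox--Milnor
factor $f$ itself.  Section~\ref{sec:pairs} removes the pairs $q_j,-q_j$.
Section~\ref{sec:sign} shows that $f(1)=1$ when $f$ is taken monic.
Section~\ref{sec:half} shows that, in characteristic $p\mid(a+1)/2$ and
with $i^2=-1$,
\[
f(1)^{a(a+2)}=\bigl(f(i)f(-i)\bigr)^{a(a+2)}=-1.
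\]

Several ingredients come from earlier work.  The reduction modulo $p$ is
Lecuona's \cite[pp.~2151--2152]{Lecuona}.  The idea of setting a sign
obtained from real positivity against a congruence is Saurabh's, who
applies it to the auxiliary polynomial.  The use of Belousov's formula
\cite{Belousov} to remove the pairs is pointed out in
\cite[Remark~2.3]{Saurabh}.  Comparing products over two half-systems is
the classical device behind Gauss's lemma on quadratic residues; see
\cite{Baker} for a related treatment of quadratic reciprocity by
reciprocal polynomials.  Our contribution is to apply this comparison to
the roots of $f$ and to combine it with the sign of $f(1)$.

\section{Opposite pairs and the Alexander polynomial}\label{sec:pairs}

Fix an odd integer $a\ge3$, and put $m=(a+1)/2$ and $b=a+2$.  Thus
$a=2m-1$ and $b=2m+1$.  For odd $n$ let $c_n(t)=(t^n+1)/(t+1)$, and
define
\begin{equation}\label{eq:Delta}
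\Delta_a(t)=c_a(t)c_b(t)-m^2t^{a-1}(t-1)^2.
\end{equation}
This is Lecuona's expression for the Alexander polynomial of $P_a$.  It
is a monic integer polynomial of degree $2a$ that takes the value $1$ at
$t=0$ and at $t=1$.

We use one published computation, \cite[Theorem~1(1)]{Belousov}: if $e$
is even and $p_1,\ldots,p_{2k}$ are odd, then the knot
$K=P(e,p_1,\ldots,p_{2k})$ satisfies
\begin{equation}\label{eq:Belousov}
\Delta_K(t)\doteq
\Biggl(\prod_{j=1}^{2k}c_{p_j}(t)\Biggr)
\Biggl(1+\frac e2\,(t^{-1}-t)
\sum_{j=1}^{2k}\Bigl(\frac{t^{p_j}}{1+t^{p_j}}-\frac12\Bigr)\Biggr).
\end{equation}

\begin{proposition}\label{prop:pairs}
Let $K\in\mathcal P(a;q_1,\ldots,q_r)$.  If $\Delta_K$ has a Fox--Milnor
factorization, then so does $\Delta_a$.
\end{proposition}

\begin{proof}
A cyclic shift of the parameters does not change $K$, so
\eqref{eq:Belousov} applies with $e=-2m^2$.  The $j$th summand changes
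sign when $p_j$ does.  The opposite pairs therefore cancel, and the sum
equals
\[
\frac{t^a}{1+t^a}-\frac{t^b}{1+t^b}
=\frac{t^a(1-t^2)}{(1+t)^2c_a(t)c_b(t)}.
\]
Since $c_{-n}\doteq c_n$, we obtain $\Delta_K\doteq\Delta_aC^2$, where
$C=c_{q_1}\cdots c_{q_r}$ is a product of cyclotomic polynomials.

Suppose that $\Delta_aC^2\doteq g(t)g(t^{-1})$.  A cyclotomic factor
$\Phi$ of $C$ is prime in $\Z[t,t^{-1}]$, so it divides $g(t)$ or
$g(t^{-1})$.  As $\Phi(t^{-1})\doteq\Phi(t)$, it divides $g(t)$ in either
case.  Replace $C$ by $C/\Phi$ and $g$ by $g/\Phi$, and repeat until
$C=1$.
\end{proof}

Theorem~\ref{thm:main} is thereby reduced to a statement about one
polynomial.

\begin{theorem}\label{thm:core}
If $a\ge3$ and $a\equiv1\pmod4$, then $\Delta_a$ has no Fox--Milnor
factorization.
\end{theorem}

\section{The sign of a Fox--Milnor factor}\label{sec:sign}

\begin{lemma}\label{lem:sign}
If $\Delta_a$ has a Fox--Milnor factorization, then
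\begin{equation}\label{eq:factor}
\Delta_a(t)=t^af(t)f(t^{-1})
\end{equation}
for a monic $f\in\Z[t]$ of degree $a$ with $f(1)=1$.
\end{lemma}

\begin{proof}
Multiply the factor $f$ by a power of $t$ so that $f\in\Z[t]$ and
$f(0)\ne0$.  Since $\Delta_a(0)\ne0$, we then have
$\Delta_a(t)=\pm t^{\deg f}f(t)f(t^{-1})$, so $\deg f=a$.  Setting $t=1$
shows that the sign is $+$ and that $f(1)=\pm1$.  As $f$ divides the
monic polynomial $\Delta_a$ in $\Z[t]$, one of $\pm f$ is monic, and we
take that one.

The identity $(t^a+1)(t^b+1)=t^a(t+1)^2+(t^{2m}-1)^2$ turns
\eqref{eq:Delta} into
\[
\Delta_a(t)=t^a+(t-1)^2
\Bigl((1+t^2+\cdots+t^{2m-2})^2-(mt^{m-1})^2\Bigr).
\]
For real $t>0$, the inequality of arithmetic and geometric means gives
$1+t^2+\cdots+t^{2m-2}\ge mt^{m-1}$, and so $\Delta_a(t)>0$.  The monic
polynomial $f$ thus has no zero in $[1,\infty)$, which forces $f(1)>0$.
\end{proof}

\section{Half-systems and the contradiction}\label{sec:half}

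Let $p$ be a prime divisor of $m$.  We work in an algebraic closure
$\overline{\F}_p$ of $\F_p$, and set
\[
Z=\{\zeta\in\overline{\F}_p:\ \zeta^a=1\text{ or }\zeta^b=1\}
\setminus\{1\}.
\]
A subset $S\subset Z$ is a \emph{half-system} if $Z$ is the disjoint
union of $S$ and $S^{-1}$.

\begin{lemma}\label{lem:half}
For $f$ as in Lemma~\ref{lem:sign}, there is a half-system $S$ such that
\[
f(t)=\prod_{\zeta\in S}(t+\zeta)\qquad\text{in }\overline{\F}_p[t].
\]
\end{lemma}

\begin{proof}
The odd integers $a$ and $b$ are prime to each other and to $p$.  Hence
\eqref{eq:Delta} reduces to
\[
\Delta_a(t)=c_a(t)c_b(t)=\prod_{\zeta\in Z}(t+\zeta),
\]
a polynomial with simple roots.  Its monic factor $f$ is the product over
some subset $S\subset Z$.  The complementary factor $t^af(t^{-1})$ has
the roots $-\zeta^{-1}$ for $\zeta\in S$, so $Z\setminus S=S^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
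Here $m\ge3$ is odd, so $p$ is odd.  Suppose that a factorization exists,
and take $f$ and $S$ from Lemmas~\ref{lem:sign} and~\ref{lem:half}.
Choose $i\in\overline{\F}_p$ with $i^2=-1$.  Since $i^a=i$ and
$i^b=i^{-1}=-i$, equation \eqref{eq:factor} gives
\[
i\,f(i)f(-i)=c_a(i)c_b(i)=\frac{1-i}{1+i}=-i.
\]
Therefore
\begin{equation}\label{eq:values}
\prod_{\zeta\in S}(1+\zeta)=f(1)=1,
\qquad
\prod_{\zeta\in S}(1+\zeta^2)=f(i)f(-i)=-1.
\end{equation}

Every $\zeta\in Z$ satisfies $\zeta^{ab}=1$, and hence
$(1+\zeta^{-1})^{ab}=(1+\zeta)^{ab}$.  The product of $(1+\zeta)^{ab}$
over a half-system is thus the same for all half-systems.  Because $a$
and $b$ are odd, squaring permutes $Z$.  It also commutes with inversion,
so it maps $S$ bijectively onto a half-system.  By \eqref{eq:values},
\[
1=\prod_{\zeta\in S}(1+\zeta)^{ab}
 =\prod_{\zeta\in S}(1+\zeta^2)^{ab}=(-1)^{ab}=-1.
\]
This is impossible in odd characteristic.
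\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pairs} and Theorem~\ref{thm:core}, the
polynomial $\Delta_K$ has no Fox--Milnor factorization.  It would have
one if $K$ were algebraically or topologically slice.
\end{proof}

\begin{remark}
The proof does not exclude a Fox--Milnor factorization modulo $p$, and
for $a=1081$ one exists.  It shows that no monic factor modulo $p$ as in
\eqref{eq:factor} has $f(1)=1$.  By Lemma~\ref{lem:sign}, none of them
comes from a factorization over $\Z$.
\end{remark}

\subsection*{Consequences}

For \emph{Corollary~\ref{cor:all}}, Proposition~\ref{prop:pairs} leaves
only the polynomials $\Delta_a$ with $m$ even.  The following is a
condensed form of the argument of Kim, Lee, and Song
\cite[Section~4]{KLS}.  Let $\ell$ be a prime divisor of $b$.  Then
$2m\equiv-1\pmod\ell$ has order $2$ in $\F_\ell^\times$.  The elements of
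odd order form a subgroup, so some prime $p\mid2m$ has even order $2w$
modulo $\ell$, and $p^w\equiv-1\pmod\ell$.  As $m$ is even, $p$ divides
$m$.  Suppose that $\Delta_a$ has a Fox--Milnor factorization, and apply
Lemma~\ref{lem:half} with this $p$.  The set $Z$ contains an element of
order $\ell$, and hence so does $S$; call it $\zeta$.  Since the
reduction of $f$ has coefficients in $\F_p$, the set $S$ is closed under
$p$th powers.  Thus $\zeta^{-1}=\zeta^{p^w}\in S$, which is impossible
for a half-system.

For \emph{Corollary~\ref{cor:three}}, both classifications are given in
\cite[Corollaries~1.2 and~1.3]{KLS}, on the basis of
\cite{GJ,Lecuona,Miller}, for all three-strand pretzel knots other than
the $P_a$ with $a\ge3$ and $a\equiv1,97\pmod{120}$ and their mirrors.  By
Theorem~\ref{thm:main}, these remaining knots are not topologically
slice, hence neither smoothly slice nor ribbon, and their Alexander
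polynomials are nontrivial.  So both classifications hold for them too.

The applications to pretzel knots with more strands in
\cite[Corollaries~1.3 and~1.5]{Saurabh} are deduced there from
Corollary~\ref{cor:all}, and those deductions need no change.

\end{document}
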